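\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\grade}{grade}
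\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\CM}{CM}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Db}{\mathsf D^b}
\newcommand{\DD}{\mathbb D}
\newcommand{\Lt}{\otimes^{\mathbf L}_A}

\begin{document}

\title{A wide Auslander--Iyama--Solberg correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cruz and Psaroudakis matched quasi-precluster tilting modules with relative $n$-Auslander--Gorenstein pairs $(A,Q)$, where $Q$ is self-orthogonal and $n\geq \id Q+\pd Q+2$. We remove the module $Q$ from this correspondence. For every $n\geq2$, the $n$-Iwanaga--Gorenstein algebras satisfying one grade inequality correspond bijectively to quasi-precluster tilting objects in abelian categories. The algebra of any relative pair with $n\geq\id Q+\pd Q+1$ satisfies the inequality, and it determines $Q$ and its endomorphism algebra up to derived equivalence. This bound is optimal. For every $n\geq 2$, the new correspondence includes an abelian category that is not derived equivalent to any finite-dimensional algebra.
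\end{abstract}

\maketitle

\section{Introduction}

A recurring problem in representation theory is to recognise, from the homological properties of an algebra, that it is the endomorphism algebra of a distinguished object. The model result is due to Auslander \cite{Au}: the algebras of global dimension at most two and dominant dimension at least two are the endomorphism algebras of additive generators of module categories. Iyama \cite{Iy} replaced two by any $n\geq2$ and obtained the $(n-1)$-cluster tilting modules. Bounding the self-injective dimension instead of the global dimension leads to the minimal Auslander--Gorenstein algebras and to precluster tilting modules. This was done by Auslander and Solberg \cite{AS} for $n=2$, and by Iyama and Solberg \cite{IS} in general.

These theorems have been extended in several ways. Iyama \cite{Iy} also treated cluster tilting modules in the orthogonal category of a cotilting module. Li and Zhang \cite{LZ} found a correspondence for the almost Auslander--Gorenstein algebras of \cite{AT}, and versions for exact categories appear in \cite{EN,Gr}. In each case the distinguished object generates or cogenerates the ambient exact category.

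Cruz and Psaroudakis dropped both requirements. Their relative $n$-Auslander--Gorenstein pairs \cite{CP1} consist of an $n$-Iwanaga--Gorenstein algebra $A$ and a self-orthogonal module $Q$ relative to which $A$ has dominant dimension at least $n$. Write $l=\pd_AQ$, $m=\id_AQ$ and $\Lambda=\End_A(Q)^{op}$. For $n\geq m+l+2$, they show in \cite[Theorem~A]{CP2} that $(A,Q)\mapsto(\Lambda,Q)$ is a bijection onto the $(n,m,l)$-quasi-precluster tilting modules. Unlike the classical correspondences, this one classifies pairs rather than algebras. One has to be given $Q$, and the theorem does not say to what extent $\Lambda$ depends on that choice.

The purpose of this paper is to obtain a classification of algebras, in which $Q$, its self-orthogonality and the parameters $l$ and $m$ no longer appear. Every $n$-Iwanaga--Gorenstein algebra $A$ has a unique shortest module $S_A$ such that, for all modules $N$,
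\[
\Hom_A(S_A,N)=0\iff \Ext^n_A(N,A)=0
\]
(Lemma~\ref{SA}). We call $A$ a \emph{wide $n$-Auslander--Gorenstein algebra} if
\[
\id A\leq n\leq\grade S_A .
\]
The name refers to the wide subcategory generated by $S_A$. We shall prove the following inclusions, where $(A,Q)$ runs over the relative $n$-Auslander--Gorenstein pairs:
\[
\begin{aligned}
\{(n-1)\text{-minimal Auslander--Gorenstein algebras}\}
&\subseteq\{A\mid n\geq m+l+2\text{ for some }(A,Q)\}\\
&\subseteq\{A\mid n\geq m+l+1\text{ for some }(A,Q)\}\\
&\subsetneq\{\text{wide $n$-Auslander--Gorenstein algebras}\}.
\end{aligned}
\]
The last class also contains all Auslander--Gorenstein algebras of self-injective dimension at most $n$.

On the other side, module categories have to be replaced by abelian categories. There we introduce \emph{$n$-quasi-precluster tilting objects} (Definition~\ref{qpct}). In the case of finite global dimension the notion is quickly stated. An object $M$ is \emph{$n$-quasi-cluster tilting} if it satisfies a weak generation condition, if $\Ext^i(M,M)=0$ for $1\leq i\leq n-2$, and if the image of each morphism in $\add M$ has an $\add M$-resolution of length at most $n-2$. We write $\Img M$ for the category of these images.

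\begin{thmA}[Theorem~\ref{main}]
Let $k$ be a field and $n\geq2$. The assignment $(\cH,M)\mapsto A=\End_\cH(M)$ is a bijection between
\begin{itemize}
\item equivalence classes of pairs $(\cH,M)$, where $\cH$ is a $k$-linear abelian category and $M$ is an $n$-quasi-precluster tilting object of $\cH$;
\item Morita equivalence classes of wide $n$-Auslander--Gorenstein $k$-algebras.
\end{itemize}
The algebra $A$ has finite global dimension if and only if $M$ is $n$-quasi-cluster tilting. The category of Cohen--Macaulay $A$-modules is equivalent to $\Img M\cap{}^{\perp_{n-2}}M$.
\end{thmA}

Our second result places the correspondence of \cite{CP2} inside this one. It also finds the exact range in which the module $Q$ is redundant.

\begin{thmB}[Theorem~\ref{compare} and Example~\ref{sharp}]
Let $(A,Q)$ be a relative $n$-Auslander--Gorenstein pair with $n\geq2$ and $n\geq m+l+1$. Then $A$ is a wide $n$-Auslander--Gorenstein algebra. If $(\cH,M)$ corresponds to $A$, there is a triangle equivalence
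\[
\Db(\cH)\xrightarrow{\ \simeq\ }\Db(\Lambda),\qquad M\mapsto Q.
\]
Thus $A$ determines $(\Lambda,Q)$ up to derived equivalence. This last assertion fails for every triple $(n,m,l)$ with $\max\{2,l,m\}\leq n\leq m+l$.
\end{thmB}

Finite values of $l$ and $m$ never exceed $n$, so no case with $l,m$ finite is left open. Theorem~B says that a quasi-precluster tilting module is the canonical object $M$, seen in a module category derived equivalent to $\cH$. Such a module category need not exist (Example~\ref{threads}), and this is why Theorem~A reaches new algebras.

The main tool is a Morita--Tachikawa correspondence for wide subcategories (Theorem~\ref{MT}). Classically one passes from $\smod A$ to $\smod\Lambda$ by a Serre quotient. The subcategory to be factored out here is only wide, already for the Schur algebra $S(2,4)$ studied in \cite{CP2}. We therefore first apply a Happel--Reiten--Smal\o\ tilt \cite{HRS}, after which it becomes a Serre subcategory. That wide subcategories behave in this way is known; see \cite{MS,ALSV}. The new point is an intrinsic description of the resulting quotients. Its proof is modelled on the Gabriel--Popescu theorem and uses a form of Cruz's quasi-generators \cite{Cr2}.

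Section~\ref{prelim} fixes notation, constructs $S_A$ and collects facts on quotient categories. Section~\ref{objects} proves the Morita--Tachikawa correspondence and deduces Theorem~A. Section~\ref{examples} gives examples. Section~\ref{pairs} treats relative Auslander--Gorenstein pairs and proves Theorem~B.

\section{Preliminaries}\label{prelim}

We fix a field $k$ and an integer $n\geq2$. Algebras are finite-dimensional over $k$. Categories are essentially small, and categories and functors are $k$-linear. Modules are finitely generated right modules unless stated otherwise. We write $\Db(A)=\Db(\smod A)$ and $D=\Hom_k(-,k)$. The \textbf{grade} of a module $N$ is $\inf\{i\mid\Ext^i_A(N,A)\neq0\}$. The grade of a class of modules is the infimum of the grades of its members.

Let $M$ be an object of an abelian category $\cH$. We put
\[
{}^{\perp_r}M=\{X\in\cH\mid\Ext^i_\cH(X,M)=0\text{ for }1\leq i\leq r\},
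\]
and we let $\Img M$ be the full subcategory of images of morphisms in $\add M$. As in \cite{CP2}, an exact sequence is \textbf{$F_M$-exact} if $\Hom_\cH(M,-)$ keeps it exact, and \textbf{$F^M$-exact} if $\Hom_\cH(-,M)$ does.

An algebra $A$ is \textbf{$n$-Iwanaga--Gorenstein} if its injective dimension is at most $n$ on both sides. We use the following standard facts about such algebras \cite{Bu}. The functor $\DD=\RHom_A(-,A)$ is a duality between $\Db(A)$ and $\Db(A^{op})$. The Gorenstein projective modules form the Frobenius category $\CM(A)=\{N\mid\Ext_A^{>0}(N,A)=0\}$, and $\Hom_A(-,A)$ is an exact duality between $\CM(A)$ and $\CM(A^{op})$. The Gorenstein projective dimension satisfies $\Gpd N\leq r$ if and only if $\Ext_A^{>r}(N,A)=0$. We abbreviate
\[
N^\vee=\Ext^n_A(N,A).
\]

\begin{Lemma}\label{dual}
\begin{enumerate}[\normalfont(i)]
\item If $\Gpd N\leq n$ for all $N\in\smod A$, then $A$ is $n$-Iwanaga--Gorenstein.
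\item Let $A$ be $n$-Iwanaga--Gorenstein. Then $(-)^\vee$ is a duality between the right and the left modules of grade at least $n$. If $\grade V\geq n$, then for every $N\in\smod A$ it induces a bijection
\[
\Hom_A(V,N)\to\Hom_{A^{op}}(N^\vee,V^\vee).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Clearly $\id A_A\leq n$. By \cite{AB}, the right module $DA$ embeds in a module of projective dimension at most $n$. The embedding splits, so $\pd DA\leq n$.

(ii) We have $\grade V\geq n$ if and only if $\DD V\cong V^\vee[-n]$, which gives the duality. Since $\DD N$ lies in degrees at most $n$, we get $\Hom(V,N)\cong\Hom(\DD N,V^\vee[-n])\cong\Hom(N^\vee,V^\vee)$.
\end{proof}

A subcategory $\cW\subseteq\smod A$ is \textbf{wide} if it is closed under kernels, cokernels and extensions. It generates a torsion pair $(\cT,\cF)$, with $\cF=\{N\mid\Hom_A(\cW,N)=0\}$. By \cite[Proposition~3.3]{MS}, whose proof works over any field,
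\begin{equation}\label{alpha}
\cW=\{W\in\cT\mid \ker g\in\cT\text{ for all }g\colon T\to W\text{ with }T\in\cT\}.
\end{equation}
In particular $\cF$ determines $\cW$. Also, if a submodule of an object of $\cW$ lies in $\cT$, then it lies in $\cW$.

A \textbf{semibrick} is a module whose endomorphism ring is a product of division rings. The modules filtered by its indecomposable summands form a wide subcategory, whose simple objects are these summands \cite{Ri1}. The next proof uses the known reduction of a generator of a torsion class to a semibrick; compare \cite{As,Ri2}.

\begin{Lemma}\label{SA}
Let $A$ be $n$-Iwanaga--Gorenstein. Among the modules $S$ satisfying
\begin{equation}\label{detect}
\Hom_A(S,N)=0\iff N^\vee=0\qquad\text{for all }N\in\smod A
\end{equation}
there is, up to isomorphism, exactly one of minimal length. It is the only semibrick satisfying \eqref{detect}.
\end{Lemma}

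\begin{proof}
The cosyzygy $Y=\Omega^{-(n-1)}A$ has injective dimension at most one. The Auslander--Reiten formula gives $N^\vee\cong\Ext^1_A(N,Y)\cong D\Hom_A(\tau^-Y,N)$, so $\tau^-Y$ satisfies \eqref{detect}.

Let $S$ satisfy \eqref{detect} and have minimal length, and let $f$ be a nilpotent endomorphism of $S$. Given $0\neq g\colon S\to N$, take $j$ maximal with $gf^j\neq0$. Then $gf^j$ factors through $\coker f$. Hence $\coker f$ satisfies \eqref{detect} too, and so $f=0$. Therefore $S$ is a semibrick. By \eqref{alpha}, any two semibricks satisfying \eqref{detect} generate the same wide subcategory, so they are isomorphic.
\end{proof}

\begin{Def}
We denote this module by $S_A$ and the wide subcategory it generates by $\cW_A$; both depend on the fixed integer $n$. A \textbf{wide $n$-Auslander--Gorenstein algebra} is an $n$-Iwanaga--Gorenstein algebra $A$ with $\grade S_A\geq n$, or equivalently with $\grade\cW_A\geq n$.
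\end{Def}

Thus $\cW_A$ is the unique wide subcategory whose torsion-free class is $\{N\mid\Gpd N\leq n-1\}$.

Now let $(\cT,\cF)$ be any torsion pair in $\smod A$ with $A\in\cF$. By \cite{HRS},
\[
\cB=\{X\in\Db(A)\mid H^0X\in\cF,\ H^1X\in\cT,\ H^iX=0\text{ for }i\neq0,1\}
\]
is the heart of a $t$-structure. It has the following properties.
\begin{enumerate}[(B1)]
\item A sequence $0\to N_1\to N_2\to N_3\to0$ in $\cF$ is exact in $\cB$ if and only if it is exact in $\smod A$. The functor $H^1$ is right exact on $\cB$, so $\cF$ is closed under quotients in $\cB$.
\item Every $X\in\cB$ is a quotient of a complex of projectives $(P^0\to P^1)\in\cB$ with the same $H^1$. Indeed, if $\cdots\to P^{-1}\to P^0\to P^1$ is a projective resolution of $X$, then the map $(P^0\to P^1)\to X$ has cone $B[1]$, where $B\in\cF$ is the image of $P^{-1}\to P^0$.
\item The inclusion of $\cB$ extends to a triangle equivalence $\Db(\cB)\to\Db(A)$. See \cite[Theorem~I.3.3]{HRS} and \cite[Proposition~5.4.3]{BV}.
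\end{enumerate}

A triangle functor is a \textbf{quotient functor} if it induces an equivalence on the Verdier quotient by its kernel. We need two facts about a Serre subcategory $\mathcal S$ of an abelian category $\mathcal C$.
\begin{enumerate}[(S1)]
\item If $X$ has no nonzero quotient in $\mathcal S$ and $Y$ has no nonzero subobject in $\mathcal S$, then $\Hom_{\mathcal C}(X,Y)\cong\Hom_{\mathcal C/\mathcal S}(X,Y)$. This follows from the definition of $\mathcal C/\mathcal S$.
\item The functor $\Db(\mathcal C)\to\Db(\mathcal C/\mathcal S)$ is a quotient functor. Its kernel is the thick subcategory generated by $\mathcal S$ \cite[Theorem~3.2]{Mi}.
\end{enumerate}

\begin{Lemma}\label{serre}
Let $\cW$ be a wide subcategory of positive grade, and form $\cB$ from the torsion pair it generates. Then $\cW[-1]$ is a Serre subcategory of $\cB$.
\end{Lemma}

\begin{proof}
It is closed under extensions. An exact sequence $0\to X\to W[-1]\to Y\to0$ in $\cB$ with $W\in\cW$ gives $H^0X=0$ and an exact sequence
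\[
0\to H^0Y\to H^1X\to W\to H^1Y\to0.
\]
By \eqref{alpha}, $H^0Y\in\cT\cap\cF=0$. So $H^1X$ is a submodule of $W$ lying in $\cT$. Hence $H^1X$ and $H^1Y$ belong to $\cW$.
\end{proof}

In this situation we put
\[
\cH_\cW=\cB/\cW[-1].
\]
By (B3) and (S2), the exact functor $\cB\to\cH_\cW$ extends to a quotient functor $\pi\colon\Db(A)\to\Db(\cH_\cW)$. Its kernel is the category $\Db_\cW(A)$ of complexes with cohomology in $\cW$.

\begin{Lemma}\label{depth}
For $Y\in\smod A$ and $r\geq0$ the following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\Ext^i_A(\cW,Y)=0$ for $i<r$.
\item For every $N\in\smod A$, the map $\Hom(N,Y[i])\to\Hom(\pi N,\pi Y[i])$ is bijective for $i\leq r-2$ and injective for $i=r-1$.
\item Statement {\normalfont(ii)} holds for $N=A$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Assume (i). Then every map $C\to Y$ with $C\in\Db_\cW(A)$ factors through the truncation $\tau^{\geq r}C$. A map $N[-i]\to Y$ killed by $\pi$ factors through such a $C$, so it vanishes if $i<r$.

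A map $\pi N[-i]\to\pi Y$ is a fraction $s^{-1}g$, where $g\colon N[-i]\to Y'$ and
\[
C\to Y\xrightarrow{s}Y'\xrightarrow{t}C[1]
\]
is a triangle with $C\in\Db_\cW(A)$. By the same factorisation we may replace $C$ by $\tau^{\geq r}C$. Then $tg=0$ if $i\leq r-2$, and $g$ factors through $s$. This proves (ii), which contains (iii).

We prove that (iii) implies (i) by induction on $r$, the case $r=0$ being empty. By induction (i) holds for $r-1$, and hence so does (ii). For $W\in\cW$ take $0\to\Omega W\to P\to W\to0$ with $P$ projective. Compare the exact sequence
\[
\Hom(P,Y[r-2])\to\Hom(\Omega W,Y[r-2])\to\Hom(W,Y[r-1])\to\Hom(P,Y[r-1])
\]
with its analogue in $\Db(\cH_\cW)$. The first comparison map is surjective, and the second and fourth are injective. So the third is injective. Its target is zero because $\pi W=0$.
\end{proof}

\begin{Lemma}\label{lift}
Let $G\colon\Db(A)\to\Db(\Lambda)$ be a quotient functor, where $A$ and $\Lambda$ are algebras. There is a perfect complex $P$ with $GP\cong\Lambda$ such that $G$ induces bijections $\Hom(P,X)\to\Hom(GP,GX)$ for all $X\in\Db(A)$.
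\end{Lemma}

\begin{proof}
By \cite[Theorem~2.8]{Ch}, a cohomological functor $H\colon\Db(A)\to\smod k$ is represented by a perfect complex whenever $\bigoplus_iH(X[i])$ is finite-dimensional for each $X$. Let $P$ represent $\Hom(\Lambda,G-)$. Then $\Hom(P,\ker G)=0$, which gives the bijections. The functors $\Hom(GP,-)$ and $\Hom(\Lambda,-)$ thus become isomorphic after composition with the quotient functor $G$. So they are isomorphic, and $GP\cong\Lambda$.
\end{proof}

\section{Quasi-precluster tilting objects}\label{objects}

We begin by characterising the pairs $(\cH_\cW,\pi A)$. The first notion adapts the $1$-quasi-generators of \cite{Cr2} to categories that need not have projective objects.

\begin{Def}
Let $M$ be an object of an abelian category $\cH$ with $\End_\cH(M)$ finite-dimensional. We call $M$ a \textbf{quasi-generator} if every object of $\cH$ is a quotient of some $K$ that admits an $F^M$-exact sequence
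\begin{equation}\label{K}
0\to K\to M^0\xrightarrow{f}M^1\to0,\qquad M^0,M^1\in\add M.
\end{equation}
It is \textbf{reduced} if $\Hom_\cH(M,X)\neq0$ for all $X\neq0$.
\end{Def}

\begin{Prop}\label{forward}
Let $\cW\subseteq\smod A$ be wide of grade at least two. Then $M=\pi A$ is a reduced quasi-generator of $\cH_\cW$, and $\End(M)\cong A$.
\end{Prop}

\begin{proof}
For $W\in\cW$ we have $\Hom(A,W[-1])=0$ and $\Hom(W[-1],A)=\Ext^1_A(W,A)=0$. So in $\cB$ the object $A$ has neither a nonzero quotient nor a nonzero subobject in $\cW[-1]$. By (S1), $\End(M)\cong A$.

Write a given object of $\cH_\cW$ as $\pi X$, choosing $X\in\cB$ with $\dim H^1X$ minimal. We claim that
\begin{equation}\label{minimal}
\Hom_A(H^1X,\cW)=0.
\end{equation}
Otherwise there is a nonzero map from $X$ to an object of $\cW[-1]$. By Lemma~\ref{serre} we get an exact sequence $0\to X'\to X\to W[-1]\to0$ in $\cB$ with $0\neq W\in\cW$. Then $\pi X'\cong\pi X$, and $0\to H^1X'\to H^1X\to W\to0$ is exact. This contradicts minimality.

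By (B2), $X$ is a quotient of a complex of projectives $L=(P^0\to P^1)$ with $H^1L=H^1X$. The sequence $0\to L\to P^0\to P^1\to0$ is exact in $\cB$. Every map $L\to A$ extends to $P^0$, since $\Ext^1_A(P^1,A)=0$. By \eqref{minimal}, $L$ has no nonzero quotient in $\cW[-1]$, so (S1) gives $\Hom(\pi L,M)\cong\Hom(L,A)$. Hence $0\to\pi L\to\pi P^0\to\pi P^1\to0$ is $F^M$-exact, and $M$ is a quasi-generator.

Suppose now that $\Hom(M,\pi X)=0$. Then every map $A\to X$ has its image in $\cW[-1]$, and so it is zero. Thus $H^0X=0$ and $X=T[-1]$ with $T\in\cT$. If $T\neq0$, there is a nonzero map $g\colon W\to T$ with $W\in\cW$. The cokernel $X'$ of $g[-1]$ in $\cB$ satisfies $\pi X'\cong\pi X$ and $H^1X'=\coker g$, which again contradicts minimality. So $X=0$, and $M$ is reduced.
\end{proof}

Conversely, let $M$ be a reduced quasi-generator of $\cH$. Put $A=\End_\cH(M)$ and $h=\Hom_\cH(M,-)$. The functor $h$ gives an equivalence $\add M\to\proj A$. Applying its inverse termwise to projective resolutions defines a triangle functor
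\[
\Psi\colon\Db(A)\to\mathsf D^-(\cH),\qquad \Psi A=M.
\]
We put $\cW(M)=\{N\in\smod A\mid\Psi N=0\}$.

\begin{Prop}\label{backward}
The subcategory $\cW=\cW(M)$ is wide of grade at least two, and $\Psi$ induces an equivalence $\cH_\cW\to\cH$ sending $\pi A$ to $M$.
\end{Prop}

\begin{proof}
The functor $H^0\Psi$ is right exact on $\smod A$, so $\cT=\{N\mid H^0\Psi N=0\}$ is a torsion class. Let $\cF$ be its torsion-free class. We have $A\in\cF$, because $\Hom_A(N,A)\cong\Hom_\cH(H^0\Psi N,M)$. Let $\cB$ be the associated heart. Note that $\coker h(f)\in\cT$ for every epimorphism $f$ between objects of $\add M$.

\emph{Step 1: $H^{-1}\Psi N=0$ for $N\in\cF$.} Write $\Psi N=(\cdots\to M_2\xrightarrow{d_2}M_1\xrightarrow{d_1}M_0)$. Choose $K$ as in \eqref{K} and a map $u\colon K\to M_1$ with image $\ker d_1$. Extend $u$ to $u'\colon M^0\to M_1$. As $d_1u'$ vanishes on $K$, we have $d_1u'=vf$ for some $v\colon M^1\to M_0$.

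The map $\coker h(f)\to N$ induced by $h(v)$ goes from $\cT$ to $\cF$, so it is zero. Therefore $v=d_1w$ for some $w\colon M^1\to M_1$. Now $d_1(u'-wf)=0$. Since $h(M_\bullet)$ is a projective resolution, $u'-wf$ factors through $d_2$. Restricting to $K$, we see that $u$ factors through $d_2$, as required.

\emph{Step 2: $\cW$ is wide of grade at least two.} Syzygies lie in $\cF$. So by Step~1, the cohomology of $\Psi N$ lies in degrees $-1$ and $0$ for every module $N$. Let $g$ be a morphism in $\cW$. Then $\Psi$ kills the cone of $g$, so $\Psi(\coker g)\cong\Psi(\ker g)[2]$. The two sides lie in disjoint degrees, and hence both vanish. Closure under extensions is clear.

For $W\in\cW$ the sequence $M_2\to M_1\to M_0\to0$ in $\Psi W$ is exact. Applying $\Hom_\cH(-,M)$ gives $\Hom_A(W,A)=0=\Ext^1_A(W,A)$.

\emph{Step 3: $\Psi$ induces an equivalence $\cB/\cW[-1]\to\cH$.} We have shown that $\Psi\cF\subseteq\cH$ and $\Psi(\cT[-1])\subseteq\cH$. So $\Psi$ restricts to an exact functor $\cB\to\cH$. If it kills $X$, then it kills the subobject $H^0X$, which therefore lies in $\cT\cap\cF=0$. Thus its kernel is $\cW[-1]$. The induced functor $\overline\Psi\colon\cB/\cW[-1]\to\cH$ is exact and faithful.

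We claim that, for $Y\in\cB$, every subobject $U\subseteq\Psi Y$ comes from a subobject of $Y$. By (B2) there is an epimorphism $L\to Y$, where $L=h(L^0\to L^1)$ with $L^i\in\add M$. Then $\Psi L=\ker(L^0\to L^1)$. Choose $K$ as in \eqref{K} and a map $u\colon K\to\Psi L$ whose image is the preimage of $U$. Since \eqref{K} is $F^M$-exact, $u$ extends to a chain map $(M^0\to M^1)\to(L^0\to L^1)$. Applying $h$ gives a morphism $\widetilde K\to L$ in $\cB$, where $\widetilde K=h(M^0\to M^1)$. The functor $\Psi$ sends this morphism to $u$. So it sends the image of $\widetilde K\to L\to Y$ to $U$, which proves the claim.

Every object of $\cH$ is a quotient of some $K=\Psi\widetilde K$, so the claim shows that $\overline\Psi$ is dense. It also shows that the graph of a morphism $\varphi\colon\Psi X\to\Psi Y$ comes from a subobject $U\subseteq X\oplus Y$. The projection $U\to X$ is inverted by $\overline\Psi$, so it is invertible in $\cB/\cW[-1]$. Its inverse, followed by $U\to Y$, is sent to $\varphi$. Hence $\overline\Psi$ is full.

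\emph{Step 4: $(\cT,\cF)$ is generated by $\cW$.} As $\cW\subseteq\cT$, it suffices to show that any $T\in\cT$ with $\Hom_A(\cW,T)=0$ is zero. By (S1) and Step~3,
\[
\Hom_\cH(M,\Psi(T[-1]))\cong\Hom(A,T[-1])=0.
\]
Since $M$ is reduced, $\Psi T=0$. So $T\in\cW$, and hence $T=0$. It follows that $\cB/\cW[-1]=\cH_\cW$.
\end{proof}

Two pairs $(\cH,M)$ and $(\cH',M')$ are \textbf{equivalent} if some equivalence $\cH\to\cH'$ takes $\add M$ onto $\add M'$. Two pairs $(A,\cW)$ and $(A',\cW')$ are \textbf{equivalent} if some Morita equivalence takes $\cW$ onto $\cW'$.

\begin{Theorem}\label{MT}
The assignments $(A,\cW)\mapsto(\cH_\cW,\pi A)$ and $(\cH,M)\mapsto(\End_\cH(M),\cW(M))$ are mutually inverse bijections between the equivalence classes of
\begin{itemize}
\item pairs $(A,\cW)$, where $A$ is an algebra and $\cW\subseteq\smod A$ is wide of grade at least two;
\item pairs $(\cH,M)$, where $\cH$ is abelian and $M$ is a reduced quasi-generator of $\cH$.
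\end{itemize}
Moreover, $\grade\cW\geq n$ if and only if $\Ext^i_\cH(M,M)=0$ for $1\leq i\leq n-2$. In that case
\begin{equation}\label{ext}
\Ext^i_A(N,A)\cong\Ext^i_\cH(\pi N,M)\qquad\text{for }N\in\cF\text{ and }0\leq i\leq n-2.
\end{equation}
\end{Theorem}

\begin{proof}
Both constructions respect equivalence. By Propositions~\ref{forward} and~\ref{backward}, they are mutually inverse once we know that $\cW(\pi A)=\cW$. Let $P_\bullet$ be a projective resolution of a module $N$, so that $\Psi N$ is the complex with terms $\pi P_i$. Syzygies lie in $\cF$. By (B1), $\Psi N$ is therefore quasi-isomorphic to the complex $\pi\Omega N\to\pi P_0$. This is acyclic exactly when $\pi$ inverts $\Omega N\to P_0$, that is, when $N\in\cW$. The remaining assertions are Lemma~\ref{depth} for $Y=A$ and $r=n$.
\end{proof}

From now on we identify corresponding pairs. Let $\Omega\cF$ be the category of modules $N$ admitting an exact sequence $0\to N\to P\to C\to0$ with $P$ projective and $C\in\cF$. It contains $\proj A$, is contained in $\cF$, and is closed under syzygies.

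\begin{Lemma}\label{images}
The functor $\pi$ restricts to an equivalence $\Omega\cF\to\Img M$ with quasi-inverse $h$. Under it, short exact sequences of modules correspond to short $F_M$-exact sequences.
\end{Lemma}

\begin{proof}
Let $N\in\Omega\cF$. From $\grade\cW\geq2$ and $\Hom_A(\cW,C)=0$ we get $\Ext^i_A(\cW,N)=0$ for $i=0,1$. By Lemma~\ref{depth}, $\pi$ is fully faithful on $\Omega\cF$ and $h\pi N\cong N$. By (B1), $N$ is both a subobject and a quotient in $\cB$ of projective modules. So $\pi N\in\Img M$.

Conversely, a morphism in $\add M$ is of the form $\pi g$, where $g$ is a map of projective modules. By (B1), the image and the cokernel of $g$ in $\cB$ lie in $\cF$. So the image lies in $\Omega\cF$, and $\pi$ sends it to the image of $\pi g$. The last assertion follows from (B1) and $h\pi\cong1$.
\end{proof}

We can now list the properties of the object attached to a wide Auslander--Gorenstein algebra. For any object $M$ we write
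\[
\cZ=\cZ(M)=\Img M\cap{}^{\perp_{n-2}}M.
\]

\begin{Prop}\label{properties}
Let $A$ be a wide $n$-Auslander--Gorenstein algebra, and let $(\cH,M)$ correspond to $(A,\cW_A)$. Then $\cZ=\pi(\CM(A))$, and the following hold.
\begin{enumerate}[\normalfont(i)]
\item $M$ is a reduced quasi-generator.
\item $\Ext^i_\cH(M,M)=0$ for $1\leq i\leq n-2$.
\item A short exact sequence with terms in $\cZ$ is $F_M$-exact if and only if it is $F^M$-exact.
\item Every $Z\in\cZ$ admits an $F^M$-exact sequence $0\to Z\to M'\to Z'\to0$ with $M'\in\add M$ and $Z'\in\cZ$.
\item Every $X\in\Img M$ admits an $F_M$-exact sequence
\[
0\to Z\to M_{n-3}\to\cdots\to M_0\to X\to0
\]
with $M_i\in\add M$ and $Z\in\cZ$. For $n=2$ this condition is empty, as one takes $Z=X$.
\end{enumerate}
\end{Prop}

\begin{proof}
Theorem~\ref{MT} gives (i) and (ii). Here $\cF=\{N\mid\Gpd N\leq n-1\}$, so
\[
\CM(A)\subseteq\Omega\cF\subseteq\{N\mid\Gpd N\leq n-2\}.
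\]
Thus $N\in\Omega\cF$ is Cohen--Macaulay if and only if $\Ext^i_A(N,A)=0$ for $1\leq i\leq n-2$. By \eqref{ext} and Lemma~\ref{images}, $\cZ=\pi(\CM(A))$.

A short exact sequence in $\cZ$ is therefore the image of a three-term complex $\xi$ of Cohen--Macaulay modules. It is $F_M$-exact if and only if $\xi$ is exact, and $F^M$-exact if and only if $\Hom_A(\xi,A)$ is exact. These conditions are equivalent, which proves (iii). For (iv), apply $\pi$ to a cosyzygy sequence in $\CM(A)$. For (v), apply $\pi$ to the beginning of a projective resolution of $hX$, whose $(n-2)$-th syzygy is Cohen--Macaulay.
\end{proof}

\begin{Def}\label{qpct}
An object $M$ of an abelian category is \textbf{$n$-quasi-precluster tilting} if it satisfies conditions (i)--(v) of Proposition~\ref{properties}. It is \textbf{$n$-quasi-cluster tilting} if it satisfies (i) and (ii), and every $X\in\Img M$ admits an exact sequence
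\begin{equation}\label{res}
0\to M_{n-2}\to\cdots\to M_0\to X\to0,\qquad M_i\in\add M.
\end{equation}
\end{Def}

\begin{Prop}\label{converse}
Let $M$ be $n$-quasi-precluster tilting or $n$-quasi-cluster tilting. Then $A=\End_\cH(M)$ is a wide $n$-Auslander--Gorenstein algebra, and $\cW(M)=\cW_A$. In the second case $A$ has finite global dimension.
\end{Prop}

\begin{proof}
By Theorem~\ref{MT}, $\cW=\cW(M)$ has grade at least $n$. We first show that
\begin{equation}\label{bound}
\Gpd N\leq n-2\qquad\text{for all }N\in\Omega\cF.
\end{equation}

Let $M$ be $n$-quasi-precluster tilting, and let $Z\in\cZ$. We claim that $\Ext^1_A(hZ,A)=0$. For $n\geq3$ this follows from \eqref{ext}. For $n=2$ we have $\cZ=\Img M$, and $\pi$ sends a syzygy sequence $0\to\Omega hZ\to P\to hZ\to0$ to an $F_M$-exact sequence in $\cZ$. That sequence is $F^M$-exact by (iii), which gives the claim.

Now let $N\in\Omega\cF$. Condition (v) for $\pi N$ shows that some $hZ$ with $Z\in\cZ$ is an $(n-2)$-th syzygy of $N$. So $\Ext_A^{n-1}(N,A)=0$. Since $\Omega\cF$ is closed under syzygies, $\Ext^i_A(N,A)=0$ for all $i\geq n-1$. Together with \eqref{ext}, this gives $\Ext^{>0}_A(hZ,A)=0$ for all $Z\in\cZ$.

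By (iii) and (iv), each $hZ$ fits into an exact sequence $0\to hZ\to P\to hZ'\to0$ with $P$ projective and $Z'\in\cZ$. Iterating, we see that $hZ$ is Gorenstein projective. This proves \eqref{bound}.

Next let $M$ be $n$-quasi-cluster tilting. For $1\leq j\leq n-2$, let $X_j$ be the image of $M_j\to M_{j-1}$ in \eqref{res}. By (ii) and dimension shifting, $\Ext^1(M,X_j)$ embeds in $\Ext^{n-1-j}(M,M_{n-2})=0$. So \eqref{res} is $F_M$-exact, and $\pd N\leq n-2$ for all $N\in\Omega\cF$. This gives \eqref{bound}. It also gives finite global dimension, because second syzygies lie in $\Omega\cF$.

In both cases \eqref{bound} implies that $\Gpd N\leq n-1$ for $N\in\cF$. Since syzygies lie in $\cF$, we get $\Gpd N\leq n$ for all $N$. By Lemma~\ref{dual}(i), $A$ is $n$-Iwanaga--Gorenstein. If $\Gpd N\leq n-1$, then $N^\vee=0$, and Lemma~\ref{dual}(ii) gives $\Hom_A(\cW,N)=0$. Therefore $\cF=\{N\mid\Gpd N\leq n-1\}$. This means that $\cW=\cW_A$, and so $\grade S_A\geq n$.
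\end{proof}

\begin{Theorem}\label{main}
For every $n\geq2$, the assignments $(\cH,M)\mapsto\End_\cH(M)$ and $A\mapsto(\cH_{\cW_A},\pi A)$ are mutually inverse bijections between
\begin{itemize}
\item equivalence classes of pairs $(\cH,M)$, where $M$ is an $n$-quasi-precluster tilting object of the abelian category $\cH$;
\item Morita equivalence classes of wide $n$-Auslander--Gorenstein algebras $A$.
\end{itemize}
They restrict to bijections between $n$-quasi-cluster tilting objects and those $A$ of finite global dimension. The functor $\Hom_\cH(M,-)$ is an exact equivalence from $\cZ$, with its $F_M$-exact sequences, to $\CM(A)$. It induces a triangle equivalence $\cZ/[\add M]\simeq\underline{\CM}(A)$.
\end{Theorem}

\begin{proof}
By Propositions~\ref{properties} and~\ref{converse}, the bijection of Theorem~\ref{MT} matches the $n$-quasi-precluster tilting objects with the pairs $(A,\cW_A)$, where $A$ is wide $n$-Auslander--Gorenstein. Morita equivalences preserve $\cW_A$, so the first assertion follows. The assertions on $\CM(A)$ follow from Proposition~\ref{properties} and Lemma~\ref{images}.

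If $A$ has finite global dimension, then $\cZ=\add M$, and (v) provides \eqref{res}. Conversely, Proposition~\ref{converse} shows that an $n$-quasi-cluster tilting object corresponds to a pair $(A,\cW_A)$ as above, with $A$ of finite global dimension.
\end{proof}

\section{Examples}\label{examples}

We first give a criterion that avoids the computation of $S_A$.

\begin{Prop}\label{top}
Let $A$ be $n$-Iwanaga--Gorenstein, and suppose that $\grade\Ext^n_A(N,A)\geq n$ for all $N\in\smod A$. Then $A$ is a wide $n$-Auslander--Gorenstein algebra.
\end{Prop}

\begin{proof}
Let $(\cT,\cF)$ be generated by $\cW_A$, and let $W$ be a simple object of $\cW_A$. Then $W^\vee\neq0$ by \eqref{detect}. By the hypothesis and Lemma~\ref{dual}(ii), there are a module $V\neq0$ of grade at least $n$ and a map $c\colon V\to W$ with $c^\vee$ bijective. Since $\id A\leq n$, the sequence $W^\vee\to V^\vee\to(\ker c)^\vee\to0$ is exact. So $\ker c\in\cF$.

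Lemma~\ref{dual}(ii) also gives $\Hom_A(V,\cF)=0$, that is, $V\in\cT$. By \eqref{alpha}, $\ker c\in\cT$. Hence $c$ is injective and $V\in\cW_A$. As $W$ is simple in $\cW_A$, we get $W\cong V$.
\end{proof}

The Auslander condition includes the inequalities $\grade\Ext^i_A(N,A)\geq i$. So Theorem~\ref{main} applies to every Auslander--Gorenstein algebra with $\id A\leq n$.

The next example shows that abelian categories cannot be avoided. For $n=2$ the algebra is Bondal's, and the use of the Euler form is borrowed from \cite{Ku}.

\begin{Example}\label{threads}
Let $A$ be given by the quiver
\[
0\rightrightarrows1\rightrightarrows\cdots\rightrightarrows n,
\]
with each pair of arrows named $x,y$, and the relations $xy=yx=0$. We compose paths from left to right and put $P_i=e_iA$. Let $X=P_0/yA$ and $Y=P_0/xA$, using the arrows that start at $0$. These modules are non-isomorphic, generated at $0$, and one-dimensional at every vertex. So $X\oplus Y$ is a semibrick.

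The projective resolution of $X$ is
\[
0\to P_n\to\cdots\to P_2\xrightarrow{x}P_1\xrightarrow{y}P_0,
\]
where the two letters alternate. Its dual $Ae_0\to Ae_1\to\cdots\to Ae_n$ has cohomology only at the last term. Indeed, the first map is injective, and for $0<i<n$ the kernel of right multiplication by one letter on $Ae_i$ is the image of right multiplication by the other. Hence $\grade X=n$, and likewise $\grade Y=n$.

The simple left module $L_i$ at the vertex $i$ has the minimal resolution
\[
0\to(Ae_0)^2\to\cdots\to(Ae_{i-1})^2\to Ae_i.
\]
So $\pd L_i=i$, and $A$ has global dimension $n$. For $i=n$ the leftmost map is diagonal with entries $x$ and $y$. Therefore, for every module $N$,
\[
\Tor^A_n(N,L_n)\cong\ker(x|_{Ne_0})\oplus\ker(y|_{Ne_0})\cong\Hom_A(Y\oplus X,N).
\]
This vanishes exactly when $\pd N<n$, that is, when $N^\vee=0$. By Lemma~\ref{SA}, $S_A=X\oplus Y$. So $A$ is a wide $n$-Auslander--Gorenstein algebra, and it corresponds to an $n$-quasi-cluster tilting object in an abelian category $\cH$.

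We claim that \emph{$\Db(\cH)$ is not triangle equivalent to $\Db(\Lambda)$ for any algebra $\Lambda$}. Otherwise Lemma~\ref{lift} gives a perfect complex $P$ with $\Hom(P,X[i])=0$ and $\Hom(P,P[i])\cong\Hom(\Lambda,\Lambda[i])$ for all $i$. Write $[P]=\sum c_i[P_i]$ in the Grothendieck group. The dimension of $e_iAe_j$ is $1$ for $i=j$, $2$ for $i<j$, and $0$ for $i>j$. So the Euler form satisfies
\[
\dim\Lambda=\chi(P,P)=\Big(\sum_ic_i\Big)^2=\chi(P,X)^2=0.
\]
This is impossible, since $\cH\neq0$.
\end{Example}

\section{Wide subcategories of Auslander--Gorenstein pairs}\label{pairs}

In this section we compare Theorem~\ref{main} with \cite[Theorem~A]{CP2}.

\subsection{Recap on relative Auslander--Gorenstein pairs}

Let $A$ be $n$-Iwanaga--Gorenstein, and let $Q$ be a left $A$-module with $\Ext^{>0}_A(Q,Q)=0$. Put $\Lambda=\End_A(Q)^{op}$. Following \cite{CP1}, $(A,Q)$ is a \textbf{relative $n$-Auslander--Gorenstein pair} if there are $F^Q$-exact sequences
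\begin{equation}\label{cores}
0\to X_{j-1}\to Q_j\to X_j\to0\qquad(1\leq j\leq n)
\end{equation}
with $X_0=A$ and $Q_j\in\add Q$. By the relative Mueller theorem (\cite[Theorems~3.1.3 and~3.1.4]{Cr1}, recalled in \cite[Theorem~2.2]{CP2}), this holds if and only if
\begin{equation}\label{mueller}
A\to\End_\Lambda(Q)\text{ is bijective}\quad\text{and}\quad\Ext^i_\Lambda(Q,Q)=0\text{ for }1\leq i\leq n-2.
\end{equation}
Condition \eqref{mueller} is self-dual, so $(A^{op},DQ)$ is then such a pair as well. As in \cite{CP2}, we only consider pairs for which $l=\pd_AQ$ and $m=\id_AQ$ are finite. Over an Iwanaga--Gorenstein algebra, each is finite if the other is.

\subsection{The wide subcategory induced by a pair}

Put
\[
\cW_Q=\{W\in\smod A\mid W\Lt Q=0\}.
\]
The next two propositions need no inequality between $n$, $m$ and $l$. The tilting module in the first proof is of the kind constructed in \cite{CP1}.

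\begin{Prop}\label{WQ}
Let $(A,Q)$ be a relative $n$-Auslander--Gorenstein pair. Then $\cW_Q$ is wide of grade at least $n$, and $G=-\Lt Q\colon\Db(A)\to\Db(\Lambda)$ is a quotient functor with kernel $\Db_{\cW_Q}(A)$.
\end{Prop}

\begin{proof}
By induction on $j$, the sequences \eqref{cores} give $\Ext_A^{>0}(X_j,Q)=0$ and $\pd X_j<\infty$. Put $T=Q\oplus X_n$. Then $\Ext^{>0}_A(T,Q)=0$, and so
\[
\Ext^i_A(T,X_n)\cong\Ext^{i+n}_A(T,A)=0\qquad\text{for }i>0.
\]
Since \eqref{cores} is a finite $\add T$-coresolution of $A$, the module $T$ is tilting. With $\Gamma=\End_A(T)^{op}$, we get an equivalence $\Phi=-\Lt T\colon\Db(A)\to\Db(\Gamma)$.

Let $e\in\Gamma$ be the projection onto $Q$. Then $e\Gamma e=\Lambda$, and $G$ is $\Phi$ followed by multiplication by $e$. The latter functor identifies $\smod\Lambda$ with a Serre quotient of $\smod\Gamma$. By (S2), $G$ is a quotient functor.

For $Z\in\ker G$, the sequences \eqref{cores} give $Z\Lt X_n\cong Z[n]$ as complexes of vector spaces. Hence $H^i(\Phi Z[-n])\cong H^iZ$ as vector spaces for all $i$. So $\Phi[-n]$ identifies $\ker G$ with the category of complexes whose cohomology is killed by $e$, and it preserves the degrees in which cohomology occurs. That category is closed under truncation, and therefore so is $\ker G$. It follows that $\ker G$ consists of the complexes with cohomology in $\cW_Q$. Applying this to the cone of a morphism in $\cW_Q$ shows that $\cW_Q$ is closed under kernels and cokernels. It is closed under extensions, so it is wide.

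Finally, let $W\in\cW_Q$. Then $\RHom_A(W,DQ)\cong D(W\Lt Q)=0$. The sequences \eqref{cores} for $(A^{op},DQ)$ give $\RHom_A(W,A)\cong\RHom_A(W,X')[-n]$ for some module $X'$. Thus $\grade W\geq n$.
\end{proof}

\begin{Prop}\label{modules}
Let $A$ be $n$-Iwanaga--Gorenstein, and let $\cW\subseteq\smod A$ be wide of grade at least $n$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item $\cW=\cW_Q$ for a relative $n$-Auslander--Gorenstein pair $(A,Q)$.
\item There are an algebra $\Lambda$ and a triangle equivalence $\Db(\cH_\cW)\to\Db(\Lambda)$ that sends $\pi A$ to a module $Q$.
\end{enumerate}
The $A$-$\Lambda$-bimodule $Q$ can be taken to be the same in both statements.
\end{Prop}

\begin{proof}
Assume (i). By Proposition~\ref{WQ}, $\pi$ and $G$ are quotient functors with the same kernel. Since $GA=Q$, we get (ii).

Assume (ii). Let $G\colon\Db(A)\to\Db(\Lambda)$ be the resulting quotient functor, and take $P$ as in Lemma~\ref{lift}. Then $\End(P)\cong\Lambda$, and $\Hom(P,P[i])=0$ for $i\neq0$. Moreover $\Hom(P,A[i])\cong H^i(Q)$, compatibly with the actions of $A$ and $\Lambda$. So $\DD P\cong{}_AQ$. Hence ${}_AQ$ is self-orthogonal of finite projective dimension, and $\End_A(Q)^{op}=\Lambda$. Theorem~\ref{MT} gives \eqref{mueller}. Finally, $N\Lt Q\cong\RHom_A(P,N)$ vanishes exactly when $GN=0$. Therefore $\cW_Q=\cW$.
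\end{proof}

It remains to see when $\cW_Q$ depends only on $A$.

\begin{Theorem}\label{compare}
Let $(A,Q)$ be a relative $n$-Auslander--Gorenstein pair with $n\geq m+l+1$. Then
\[
\cW_Q=\cW_A=\{N\in\smod A\mid\grade N\geq n\}.
\]
In particular $A$ is a wide $n$-Auslander--Gorenstein algebra. If $(\cH,M)$ corresponds to $A$ under Theorem~\ref{main}, there is a triangle equivalence $\Db(\cH)\to\Db(\Lambda)$ sending $M$ to $Q$.
\end{Theorem}

\begin{proof}
Apply Proposition~\ref{WQ} to $(A^{op},DQ)$. It shows that $G'=DQ\Lt-$ is a quotient functor. Its kernel is $\Db_{\cW'}(A^{op})$, where $\cW'$ is a wide subcategory of left modules of grade at least $n$. Since $DQ$ has finite projective dimension, for $N\in\smod A$ we have
\begin{equation}\label{swap}
G'\DD N\cong\RHom_A(N,DQ)\cong D(N\Lt Q).
\end{equation}

Consider the truncation map $t\colon\DD N\to N^\vee[-n]$. By \eqref{swap}, the cohomology of $G'\DD N$ lies in degrees at most $l$. As $\pd DQ=m$, that of $G'(N^\vee[-n])$ lies in degrees at least $n-m$. Since $n-m>l$, we get $G't=0$. So $t$ factors through a complex $C$ with cohomology in $\cW'$. But $H^n(t)$ is bijective. Hence $N^\vee$ is a direct summand of $H^nC$, and so $N^\vee\in\cW'$.

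By Lemma~\ref{dual}(ii), $N^\vee\cong V^\vee$ for a module $V$ of grade at least $n$. Then $G'\DD V\cong G'(N^\vee[-n])=0$, and \eqref{swap} gives $V\in\cW_Q$. We have shown:
\begin{equation}\label{key}
\text{for every }N\in\smod A\text{ there is }V\in\cW_Q\text{ with }N^\vee\cong V^\vee.
\end{equation}

If $\grade N\geq n$, then \eqref{key} and duality give $N\cong V\in\cW_Q$. With Proposition~\ref{WQ}, this shows that $\cW_Q$ consists of the modules of grade at least $n$. For arbitrary $N$ and $W\in\cW_Q$ we have $\Hom_A(W,N)\cong\Hom_{A^{op}}(N^\vee,W^\vee)$. By \eqref{key}, this vanishes for all such $W$ if and only if $N^\vee=0$. So $\cW_Q=\cW_A$. The equivalence now comes from Proposition~\ref{modules}.
\end{proof}

This tells us when two quasi-precluster tilting modules give the same algebra.

\begin{Cor}
Let $Q_\Lambda$ and $Q'_{\Lambda'}$ be $(n,m,l)$- and $(n,m',l')$-quasi-precluster tilting modules in the sense of \cite{CP2}, with $n\geq m+l+2$ and $n\geq m'+l'+2$. The following are equivalent.
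\begin{enumerate}[\normalfont(i)]
\item $\End_\Lambda(Q)$ and $\End_{\Lambda'}(Q')$ are Morita equivalent.
\item Some triangle equivalence $\Db(\Lambda)\to\Db(\Lambda')$ takes $\add Q$ onto $\add Q'$.
\end{enumerate}
\end{Cor}

\begin{proof}
By \cite[Theorem~A]{CP2}, both modules give relative $n$-Auslander--Gorenstein pairs to which Theorem~\ref{compare} applies. Under (i) they lead to equivalent pairs $(\cH,M)$, which gives (ii). The converse is clear.
\end{proof}

\begin{Remark}
By Theorem~\ref{compare}, the algebra of Example~\ref{threads} belongs to no relative $n$-Auslander--Gorenstein pair with $n\geq m+l+1$. This proves the strict inclusion stated in the introduction.

At the other extreme, let $Q$ be an $(n-1)$-precluster tilting $\Lambda$-module in the sense of \cite{IS}, and let $A=\End_\Lambda(Q)$. Then $(A,Q)$ is a relative pair with $l=m=0$. Being a generator, $Q$ is a reduced quasi-generator of $\smod\Lambda$, and $\cW(Q)=\cW_Q=\cW_A$. So Theorem~\ref{main} assigns to $A$ the pair $(\smod\Lambda,Q)$ itself. It therefore restricts to the correspondence of Iyama and Solberg.
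\end{Remark}

\begin{Example}
Let $A$ be the basic algebra of the Schur algebra $S(2,4)$ in characteristic two. We use the vertices $3,4,5$ and the module $Q$ of \cite[Section~4]{CP2}, for which $n=4$ and $l=m=1$. Here $Q$ is the direct sum of $Ae_4$ and the cokernel of the embedding $Ae_3\to Ae_5$ given by an arrow. So $W\in\cW_Q$ if and only if $We_4=0$ and that arrow acts bijectively on $W$. The cycle of length two at $3$ is zero, so the opposite arrow then acts as zero. Hence $\cW_A=\add S_A$, where $S_A$ is uniserial of length two. In particular $\cW_A$ is not a Serre subcategory of $\smod A$.
\end{Example}

We end by showing that the inequality in Theorem~\ref{compare} cannot be weakened.

\begin{Example}\label{sharp}
Let $l,m\leq n\leq m+l$. Let $B$ be the radical square zero algebra of the linearly oriented quiver with $n+1$ vertices. Number its simple left modules $L_0,\dots,L_n$ so that $L_0$ is projective. There are exact sequences $0\to L_{j-1}\to I_j\to L_j\to0$ for $1\leq j\leq n$, with $I_j$ indecomposable projective-injective.

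Put $I=I_1\oplus\cdots\oplus I_n$ and $T_j=I\oplus L_j$. Then $T_j$ is a tilting module with $\pd T_j=j$ and $\id T_j=n-j$. Both $(B,I)$ and $(B,T_j)$ are relative $n$-Auslander--Gorenstein pairs. Over $A=B\times B\times B$, the modules
\[
Q=(T_l,T_{n-m},I)\qquad\text{and}\qquad Q'=(T_l,T_{n-m},T_l)
\]
therefore give two such pairs. Both modules have projective dimension $l$ and injective dimension $m$. Their endomorphism algebras have $3n+2$ and $3n+3$ simple modules, so they are not derived equivalent.
\end{Example}

\end{document}
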